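\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\ind}{\operatorname{index}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\Q}{\mathcal Q}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[The index in Calkin algebras of Banach spaces]
{The Sign of the Index \\ in Calkin algebras of Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Q(X)$ be the algebra of bounded operators on a Banach space $X$
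modulo the compact operators. In 1973 Brown, Douglas and Fillmore asked
whether an automorphism of $\Q(\ell^2)$ can reverse the Fredholm index.
Farah has recently shown that no $*$-automorphism does so.

We settle the corresponding question for the classical Banach spaces.
Suppose that $X$ is isomorphic to an $\ell^p$-sum ($1\le p\le\infty$)
or a $c_0$-sum of a sequence of copies of itself, and let $Y$ be an
\emph{arbitrary} Banach space. We show that every unital ring
homomorphism $\Q(X)\to\Q(Y)$ multiplies the index by a nonnegative
integer. In particular, every ring automorphism of $\Q(X)$ preserves the
index when $X$ is $c_0$, $\ell^p$, $L^p[0,1]$, $C[0,1]$ or a Schatten class.

We also observe that some restriction on $X$ is necessary: the Calkin
algebra of a space of Gowers and Maurey has an endomorphism that
exchanges the right and left shifts.
\end{abstract}
\maketitle

\section{Introduction.}\label{S:in}

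For a complex Banach space $X$, let $\Q(X)=\B(X)/\K(X)$ be its Calkin
algebra, and write $[T]$ for the class of an operator $T$. The
invertible elements of $\Q(X)$ are the classes of Fredholm operators,
and each of them has an index
$$
\ind\,[T]=\dim\ker T-\dim(X/TX).
$$
This integer is defined by lifting to $\B(X)$, and it is not clear
that the algebra $\Q(X)$ alone determines it. When $X=\ell^2$, the
isomorphism $K_1(\Q(\ell^2))\cong\mathbb Z$ determines the index up to
sign. Brown, Douglas and Fillmore asked about that sign \cite{BDF}:
can an automorphism carry the class of the unilateral shift to its inverse?

Inner automorphisms cannot. But outer automorphisms of $\Q(\ell^2)$
exist under the Continuum Hypothesis \cite{PW}, although it is also
consistent that there are none \cite{Far1}. The original question was
answered only very recently.

\begin{thm}[Theorem A and Corollary E of \cite{Far2}]\label{inThm1}
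Every $*$-endomorphism of $\Q(\ell^2)$ acts on $K_1(\Q(\ell^2))$
as multiplication by a nonnegative integer. Consequently, every
$*$-automorphism of $\Q(\ell^2)$ preserves the index.
\end{thm}

In this paper we consider the same question for other Banach spaces.
Extension theory on $\ell^p$ has been studied in \cite{Boe}, but we know
of no answer to the question in the literature for $c_0$ or for any
$\ell^p$ with $p\ne2$. Our main result (Theorem \ref{hmThm1} below)
applies whenever $X$ contains a complemented copy of $c_0$ or of some
$\ell^p$, and $K_1(\B(X))=0$. That includes
$$
c_0,\quad \ell^p,\quad L^p[0,1]\quad (1\le p\le\infty),\quad C[0,1],
\quad \K(\ell^2),\quad \B(\ell^2),
$$
the Schatten classes, and $\ell^p(W)$ for every Banach space $W\neq0$.
For such $X$, it asserts that {\em for every Banach space $Y$ and every
unital ring homomorphism $\phi:\Q(X)\to\Q(Y)$, there is an integer
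$m\ge0$ such that}
$$
\ind\phi(t)=m\cdot\ind t,\qquad t\in\Q(X)\ \text{invertible}.
$$
It follows that all automorphisms of $\Q(X)$ preserve the index. Neither
continuity nor linearity of $\phi$ is assumed, and no axioms beyond ZFC
are used. Theorem \ref{inThm1} is the case in which $X=Y=\ell^2$ and
$\phi$ preserves adjoints.

Our starting configuration is the one in \cite{Far2}: a sequence of
finite-dimensional representations of a group with property (T), each
with infinite multiplicity, and a shift that commutes with them. As in
Section 1 of that paper, we study the partial traces of a lift of
the image of the shift. The proof in \cite{Far2}, however, applies
property (T) on the side of the \emph{target}. It uses unitary lifts,
a Hilbert space of Hilbert--Schmidt operators, and the spectral gap of a
Laplacian on that space. These tools are unavailable for a general $Y$.
For instance, no family of expanders has a spectral gap with coefficients
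in $c_0$, since every finite metric space embeds isometrically there.

We avoid the geometry of $Y$ in two steps. First, we use property (T)
only in the \emph{domain}, to prove a sequence of algebraic identities
in the tensor cube of $\B(\ell^p)$ whose terms are uniformly bounded in
the projective norm (Theorem \ref{ttThm1}). Such identities survive
any bounded homomorphism. Second, we make no attempt to show that the
partial traces are injective. We only bound the dimensions of their
kernels, by numbers that are fixed, up to a common factor, before the
shift is chosen (Theorem \ref{adThm1}). The multiplicities of the shift
are then chosen to grow faster than those numbers.

The use of $SL_3(\mathbb Z)$ acting on finite projective planes, together
with one diagonal sign change, is taken from Ozawa's work on
non-amenability of $\B(\ell^p)$ \cite{Oza}. Property (T) was brought into
the study of extensions by Wassermann \cite{Was}.

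\section{Flows on products of projective planes}\label{S:fl}

Let $\Gamma=SL_3(\mathbb Z)$, and fix a finite symmetric generating set
$\Sigma$. When $\Gamma$ acts on a set, it acts on functions by
$(sf)(x)=f(s^{-1}x)$. For a function $f$ on a finite set, $\Pi f$ will
denote the constant function with the same mean. Since $\Gamma$ has
property (T) (\cite{BHV}, Theorem 4.2.5), there is a constant
$0<\kappa\le1$ such that
\begin{equation}\label{flEq1}
\kappa\|f-\Pi f\|_2^2\le\sum_{s\in\Sigma}\|sf-f\|_2^2
\end{equation}
for every function $f$ on every finite transitive $\Gamma$-set.

For each prime $q$, let $V_q$ be the projective plane over
$\mathbb F_q$, and let $V$ be the disjoint union of the $\Gamma$-sets
$V_q$. The cardinality $d_q=q^2+q+1$ of $V_q$ is odd, so we can fix
$\chi:V\to\{-1,1\}$ whose sum over each $V_q$ is $1$. In this section
we show that the indicator function of the complement of the diagonal
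in $V\times V$ is the divergence of a bounded flow, apart from a
bounded term supported on the pairs where $\chi$ takes different values.

\begin{prop}\label{flProp1}
There are bounded real functions $H$ and $H_s$, $s\in\Sigma$, on
$V\times V$ such that for all $v,w\in V$,
\begin{equation}\label{flEq2}
1-\delta_{vw}=\sum_{s\in\Sigma}(sH_s-H_s)(v,w)
+H(v,w)\,(1-\chi(v)\chi(w)).
\end{equation}
Here $\Gamma$ acts diagonally on $V\times V$.
\end{prop}

The proof rests on the familiar duality between isoperimetric
inequalities and bounded flows (compare \cite{BW}), in the following form.

\begin{lem}\label{flLem1}
Let $O$ be a finite transitive $\Gamma$-set, and let $F:O\to\mathbb R$
have mean zero. Then $F=\sum_{s\in\Sigma}(sH_s-H_s)$ for real functions
$H_s$ on $O$ with $\|H_s\|_\infty\le 2\kappa^{-1}\|F\|_\infty$.
\end{lem}

\begin{proof}
If $f$ is the indicator of a subset of $O$, then
$\|f-\Pi f\|_1=2\|f-\Pi f\|_2^2$ and $\|sf-f\|_1=\|sf-f\|_2^2$. Thus
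(\ref{flEq1}) gives
\begin{equation}\label{flEq3}
\|f-\Pi f\|_1\le2\kappa^{-1}\sum_{s\in\Sigma}\|s^{-1}f-f\|_1.
\end{equation}
A general real $f$ differs by a constant from the integral of the
indicators $f_\tau$ of the sets $\{f>\tau\}$, $\min f\le\tau\le\max f$, and
$\|sf-f\|_1=\int\|sf_\tau-f_\tau\|_1\,d\tau$. Hence (\ref{flEq3}) holds
for all real $f$.

Since $\langle F,f\rangle=\langle F,f-\Pi f\rangle$, it follows that
$(s^{-1}f-f)_{s\in\Sigma}\mapsto\langle F,f\rangle$
is a well-defined functional of norm at most $2\kappa^{-1}\|F\|_\infty$
on a subspace of real $\ell^1(\Sigma\times O)$. Let
$(H_s)\in\ell^\infty(\Sigma\times O)$ be an extension with the same
norm. Then
$\langle F,f\rangle=\sum_s\langle H_s,s^{-1}f-f\rangle
=\sum_s\langle sH_s-H_s,f\rangle$ for every $f$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{flProp1}]
Define all the functions to be zero on the diagonal. The group $\Gamma$
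maps onto $SL_3(\mathbb F_q)\times SL_3(\mathbb F_{q'})$ for $q\neq q'$,
and $SL_3(\mathbb F_q)$ is doubly transitive on $V_q$. So each
remaining orbit $O$ is either a product $V_q\times V_{q'}$ with
$q\ne q'$, or the set of pairs of distinct points of some $V_q$.

The mean of $\chi(v)\chi(w)$ over $O$ is $1/(d_qd_{q'})$ in the first
case and $-1/d_q$ in the second. Thus the mean $h$ of
$1-\chi(v)\chi(w)$ is at least $1/2$. Put $H=1/h$ on $O$. The function
$1-H(v,w)(1-\chi(v)\chi(w))$ has mean zero on $O$ and is bounded by $3$.
Lemma \ref{flLem1} now provides the functions $H_s$ on $O$, with the
bound $6/\kappa$, which is independent of $O$.
\end{proof}

\section{Three tensors.}\label{S:tt}

Throughout the rest of the paper, $Z$ denotes either $\ell^p$,
$1\le p\le\infty$, or $c_0$. In the latter case we put $p=\infty$.
We write $\A=\B(Z)$.

A bijection between $\mathbb N$ and $V\times\mathbb N$ identifies $Z$
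with the $\ell^p$-sum (resp.\ $c_0$-sum) of copies of $Z$ indexed by $V$.
Let $i_v\in\A$ be the isometry of $Z$ onto the $v$th copy, and let
$r_v\in\A$ be the map that reads off the $v$th component, so that
$r_ui_v=\delta_{uv}\one$. When $q$ is understood, $\E_v$ means the
average over $v\in V_q$.

For $s\in\Sigma$, let $a_s\in\A$ be the permutation
$(v,j)\mapsto(sv,j)$ of the coordinates. For $f$ in the real space
$\ell^\infty_{\mathbb R}(V)$, let $D_f$ multiply the $v$th copy by $f(v)$.
Let $J$ be the operator that averages over each of the finite sets
$V_q\times\{j\}$. Then
\begin{gather*}
a_si_v=i_{sv},\qquad r_va_s^{-1}=r_{sv},\qquad a_sD_fa_s^{-1}=D_{sf},\\
D_fi_v=f(v)i_v,\qquad r_vD_f=f(v)r_v,\\
Ji_u=\E_v\,i_v,\qquad r_uJ=\E_v\,r_v\qquad(u\in V_q).
\end{gather*}
We single out the \emph{finite} set of contractions
$$
\F=\{a_s:s\in\Sigma\}\cup\{D_\chi,J\}.
$$

Let $\T=\A\otimes\A\otimes\A$ be the algebraic tensor product over
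$\mathbb R$, with the projective norm. For $a\in\F$, define linear maps
of $\T$ by
\begin{align*}
\partial_a(x\otimes y\otimes z)&=x\otimes ya\otimes z-x\otimes y\otimes az,\\
\partial'_a(x\otimes y\otimes z)&=xa\otimes y\otimes z-x\otimes ay\otimes z.
\end{align*}

\begin{defn}[Cost]\label{ttDef1}
For $t\in\T$, $\cost(t)\in[0,\infty]$ is the infimum of
$\sum_{a\in\F}(\|t_a\|+\|t_a'\|)$ over all representations
$$
t=\sum_{a\in\F}(\partial_at_a+\partial'_at_a'),\qquad t_a,t_a'\in\T.
$$
For two families of tensors indexed by the primes, we write
$t_q\sim t_q'$ if $\sup_q\cost(t_q-t'_q)<\infty$.
\end{defn}

The cost is subadditive and absolutely homogeneous, so $\sim$ is an
equivalence relation. We shall use the isometries $\rho_s$ and $\tau_s$
of $\T$ given by
\begin{align*}
\rho_s(x\otimes y\otimes z)&=x\otimes ya_s^{-1}\otimes a_sz,\\
\tau_s(x\otimes y\otimes z)&=xa_s^{-1}\otimes a_sya_s^{-1}\otimes a_sz.
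\end{align*}
For $t=x\otimes y\otimes z$ one has
$t-\rho_st=\partial_{a_s}(x\otimes ya_s^{-1}\otimes z)$ and
$\rho_st-\tau_st=\partial'_{a_s}(xa_s^{-1}\otimes ya_s^{-1}\otimes a_sz)$.
Therefore
\begin{equation}\label{ttEq1}
\cost(t-\rho_st)\le\|t\|,\qquad \cost(t-\tau_st)\le2\|t\|,
\qquad t\in\T,\ s\in\Sigma.
\end{equation}

\begin{thm}\label{ttThm1}
The tensors
\begin{align*}
\alpha_q&=\E_v\ r_v\otimes\one\otimes i_v,\\
\beta_q&=\E_v\ r_v\otimes i_vr_v\otimes i_v,\\
\gamma_q&=\E_u\E_v\ r_u\otimes i_ur_v\otimes i_v
\end{align*}
satisfy $\alpha_q\sim\beta_q\sim\gamma_q$.
\end{thm}

Proposition \ref{flProp1} enters through the next lemma. In it, $1$ is
the constant function on $V$ and $\delta_v$ is the indicator of $\{v\}$.

\begin{lem}\label{ttLem1}
For every $v\in V$, let $\lambda_v:\ell^\infty_{\mathbb R}(V)\to\T$ be a
linear contraction. Assume that for all $v$, $f$ and $s\in\Sigma$,
\begin{enumerate}
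\item[(i)] $\tau_s\lambda_v(f)=\lambda_{sv}(sf)$,
\item[(ii)] $\cost\big(\lambda_v(\chi f)-\chi(v)\lambda_v(f)\big)\le\|f\|_\infty$.
\end{enumerate}
Then $\E_v\lambda_v(1)\sim\E_v\lambda_v(\delta_v)$.
\end{lem}

\begin{proof}
Fix $q$. For a bounded real function $F$ on $V\times V$, put
$\Lambda(F)=\E_v\lambda_v(F(v,\cdot))$. Then
$\|\Lambda(F)\|\le\|F\|_\infty$, and $\Lambda(sF)=\tau_s\Lambda(F)$ by (i).
Apply $\Lambda$ to (\ref{flEq2}). We estimate the terms involving
$H_s$ by (\ref{ttEq1}), and the term involving $H$ by (ii), to obtain
$$
\cost\big(\E_v\lambda_v(1)-\E_v\lambda_v(\delta_v)\big)
\le2\sum_{s\in\Sigma}\|H_s\|_\infty+\|H\|_\infty.
$$
The right side does not depend on $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ttThm1}]
The contractions $\lambda_v(f)=r_v\otimes D_f\otimes i_v$ satisfy (i).
They satisfy (ii) because
\begin{equation}\label{ttEq2}
\lambda_v(\chi f)-\chi(v)\lambda_v(f)=\partial_{D_\chi}\lambda_v(f).
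\end{equation}
Since $D_{\delta_v}=i_vr_v$, Lemma \ref{ttLem1} gives
$\alpha_q\sim\beta_q$. The proof that $\beta_q\sim\gamma_q$ divides into
three cases.

\smallskip
{\em The case $1<p<\infty$.} On functions on $V_q$, consider the
symmetric stochastic matrix
$$
M=\one-\frac1{2|\Sigma|}\sum_{s\in\Sigma}(\one-s^{-1}).
$$
It is positive semidefinite, and
$\langle(\one-M)f,f\rangle=(4|\Sigma|)^{-1}\sum_s\|sf-f\|_2^2$.
By (\ref{flEq1}), the norm of $M^n-\Pi$ on $\ell^2(V_q)$ is at most
$(1-\kappa/(4|\Sigma|))^n$. On $\ell^1(V_q)$ and $\ell^\infty(V_q)$ it is
at most $2$. By the Riesz--Thorin theorem, the norm $\|G\|_p$ on
$\ell^p(V_q)$ of the real matrix
$$
G=\sum_{n=0}^\infty(M^n-\Pi)
$$
is bounded independently of $q$. Moreover, $G(\one-M)=\one-\Pi$.

For a real matrix $B=(B_{uv})$ indexed by $V_q$, let
$$
t(B)=\frac1{d_q}\sum_{u,v\in V_q}B_{uv}\ r_u\otimes i_ur_v\otimes i_v.
$$
Then $t(\one)=\beta_q$, $t(\Pi)=\gamma_q$ and $t(Bs^{-1})=\rho_st(B)$.
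Consequently
$$
\beta_q-\gamma_q=t(G(\one-M))
=\frac1{2|\Sigma|}\sum_{s\in\Sigma}\big(t(G)-\rho_st(G)\big).
$$
By (\ref{ttEq1}), it suffices to show that $\|t(G)\|\le\|G\|_p$.
Now $t(G)$ is the average, over all choices of signs $\xi_u$ and $\eta_v$,
of the elementary tensors
$$
\frac1{d_q}\Big(\sum_u\xi_ur_u\Big)\otimes
\Big(\sum_{u,v}\xi_uG_{uv}\eta_v\,i_ur_v\Big)\otimes
\Big(\sum_v\eta_vi_v\Big).
$$
The first and third factors have norms at most $d_q^{1-1/p}$ and
$d_q^{1/p}$. The middle factor acts by the scalar matrix
$(\xi_uG_{uv}\eta_v)$ on each set $V_q\times\{j\}$, and by zero
elsewhere, so its norm is $\|G\|_p$. This proves the required bound.

\smallskip
{\em The case $p=1$.} With $q$ understood, write
$r(f)=\sum_{w\in V_q}f(w)r_w$. Since $p=1$, we have
$\|r(f)\|\le\|f\|_\infty$. Also $r(f)a_s^{-1}=r(sf)$ and
$r(f)D_\chi=r(\chi f)$. Hence each of the two families of contractions
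$$
\lambda_v(f)=r_v\otimes i_vr(f)\otimes i_v,\qquad
\lambda_v(f)=\E_u\ r_u\otimes i_ur(f)\otimes i_v\qquad(v\in V_q)
$$
satisfies (i) and (\ref{ttEq2}). Lemma \ref{ttLem1} gives
$$
\beta_q\sim\beta_q':=\E_u\ r_u\otimes i_ur(1)\otimes i_u,\qquad
\gamma_q\sim\gamma_q':=\E_u\E_v\ r_u\otimes i_ur(1)\otimes i_v.
$$
From $r(1)J=r(1)$ and $Ji_u=\E_vi_v$ we get
$\beta_q'-\gamma_q'=\partial_J\beta_q'$, which has cost at most $1$.

\smallskip
{\em The case $p=\infty$.} Write $i(f)=\sum_{w\in V_q}f(w)i_w$, so that
$\|i(f)\|\le\|f\|_\infty$, $a_si(f)=i(sf)$ and $D_\chi i(f)=i(\chi f)$.
The two families of contractions
$$
\lambda_u(f)=r_u\otimes i(f)r_u\otimes i_u,\qquad
\lambda_u(f)=\E_v\ r_u\otimes i(f)r_v\otimes i_v\qquad(u\in V_q)
$$
satisfy (i). They satisfy (ii) because
$\chi(u)\lambda_u(f)-\lambda_u(\chi f)=\partial'_{D_\chi}\lambda_u(f)$. Hence
$$
\beta_q\sim\beta_q':=\E_v\ r_v\otimes i(1)r_v\otimes i_v,\qquad
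\gamma_q\sim\gamma_q':=\E_u\E_v\ r_u\otimes i(1)r_v\otimes i_v.
$$
This time $\gamma_q'-\beta_q'=\partial'_J\beta_q'$, which again has cost
at most $1$.
\end{proof}

\section{Kernels of averaged diagonals.}\label{S:ad}

In this section we transport Theorem \ref{ttThm1} to an arbitrary Banach
space $Y$. Roughly speaking, it says there that averaging the diagonal
entries is an almost multiplicative operation on operators that
essentially commute with the image of $\F$. The consequence we need is
the following.

\begin{thm}\label{adThm1}
Let $Y$ be a Banach space, and let $\phi:\A\to\Q(Y)$ be a bounded unital
homomorphism of real algebras. There are positive integers $N_q$,
depending only on $\phi$ and the prime $q$, with the following property.

Whenever $(b_q)$ and $(b_q')$ are sequences of contractions in $\A$ with
$b_q'b_q=\one$, there are an integer $n$ and operators $T_q\in\B(Y)$
such that for every $q$,
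$$
[T_q]=\phi(b_q),\qquad \dim\ker T_q\le nN_q.
$$
\end{thm}

The order of the quantifiers is essential: $N_q$ does not depend on
$(b_q)$, and $n$ does not depend on $q$. The proof uses Gelfand numbers,
which we index from zero. For $K\in\B(Y)$, let $g_n(K)$ be the infimum of
$\|K|_M\|$ over the closed subspaces $M\subseteq Y$ of codimension at most
$n$. We recall their standard properties.

\begin{lem}\label{adLem1}
For $K,K',L,L'\in\B(Y)$:
\begin{enumerate}
\item[(i)] $g_{n+n'}(K+K')\le g_n(K)+g_{n'}(K')$.
\item[(ii)] $g_n(LKL')\le\|L\|\,g_n(K)\,\|L'\|$.
\item[(iii)] If $K$ is compact, then $g_n(K)\to0$.
\item[(iv)] If $g_n(\one-L'L)<1$, then $\dim\ker L\le n$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), intersect the two subspaces. For (ii), take the inverse image
of the subspace under $L'$. If $K$ is compact, then the image under $K^*$
of the dual unit ball has a finite $\epsilon$-net, and $K$ has norm at most
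$\epsilon$ on the common kernel of the functionals in that net. This
gives (iii). In (iv), a subspace on which $\one-L'L$ has norm less than
$1$ meets $\ker L$ only in $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{adThm1}]
Put $R=\|\phi\|+1$. For each $x\in\A$, fix a lift $\tilde x\in\B(Y)$ of
$\phi(x)$ with $\|\tilde x\|\le R\|x\|$. The map $x\mapsto\tilde x$ is
real-linear, multiplicative and unital modulo $\K(Y)$.

For the moment, let $(T,T')$ be a \emph{variable} pair of operators on $Y$
of norm at most $R$. Call a function of $(T,T')$ {\em negligible} if it is
a finite sum of products, where each factor is $T$, $T'$ or a fixed
operator, and each product has at least one fixed compact factor. By
Lemma \ref{adLem1} (i)--(iii), a negligible function $E$ satisfies
\begin{equation}\label{adEq1}
\lim_{n\to\infty}\ \sup_{T,T'}\ g_n(E(T,T'))=0.
\end{equation}
We write $\equiv$ for equality modulo negligible functions. The expression
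$\tilde xT'\tilde yT\tilde z$ is real-trilinear in $(x,y,z)$ modulo
negligible functions. So the formula
$$
\mu(x\otimes y\otimes z)\equiv\tilde x\,T'\,\tilde y\,T\,\tilde z
$$
defines a real-linear map $\mu$ from $\T$ to the space of functions of
$(T,T')$ modulo negligible ones. For $a\in\F$ we have
\begin{equation}\label{adEq2}
\begin{aligned}
\mu(\partial_a(x\otimes y\otimes z))
&\equiv\tilde x\,T'\,\tilde y\,(\tilde aT-T\tilde a)\,\tilde z,\\
\mu(\partial'_a(x\otimes y\otimes z))
&\equiv\tilde x\,(\tilde aT'-T'\tilde a)\,\tilde y\,T\,\tilde z.
\end{aligned}
\end{equation}

Fix $q$, and form the averaged diagonals
$$
T_q=\E_v\ \tilde r_v\,T\,\tilde\imath_v,\qquad
T'_q=\E_u\ \tilde r_u\,T'\,\tilde\imath_u.
$$
Directly from the definitions, and from $r_vi_v=\one$,
$$
\mu(\gamma_q)\equiv T_q'T_q,\qquad
\mu(\alpha_q)\equiv\one+\E_v\ \tilde r_v(T'T-\one)\tilde\imath_v.
$$
Thus
\begin{equation}\label{adEq3}
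\one-T_q'T_q\equiv\mu(\alpha_q-\gamma_q)
-\E_v\ \tilde r_v(T'T-\one)\tilde\imath_v.
\end{equation}

By Theorem \ref{ttThm1}, we can choose a constant $C_0$ that exceeds
$\cost(\alpha_q-\gamma_q)$ for all $q$. Fix a representation of
$\alpha_q-\gamma_q$ as a sum of finitely many terms, say $k_q$ of them,
each of the form $\partial_a(x_j\otimes y_j\otimes z_j)$ or
$\partial'_a(x_j\otimes y_j\otimes z_j)$ with $a\in\F$, such that
$\sum_j\|x_j\|\|y_j\|\|z_j\|\le C_0$. Substituting (\ref{adEq2})
into (\ref{adEq3}), we obtain an identity
\begin{equation}\label{adEq4}
\one-T_q'T_q=\sum_{j=1}^{k_q+d_q}L_jK_jL_j'+E_q(T,T'),
\end{equation}
valid for all pairs $(T,T')$. Here $E_q$ is negligible, each $K_j$
belongs to the finite set
$$
\mathcal C(T,T')=\{T'T-\one\}\cup
\{\tilde aT-T\tilde a,\ \tilde aT'-T'\tilde a: a\in\F\},
$$
and the operators $L_j,L_j'$, which may depend on $(T,T')$, satisfy
$$
\sum_j\|L_j\|\|L_j'\|\le C_1:=C_0R^4+R^2.
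$$
Neither $\mathcal C(T,T')$ nor $C_1$ depends on $q$. Using
(\ref{adEq1}), choose $N_q\ge k_q+d_q$ so large that
$g_{N_q}(E_q(T,T'))\le1/3$ for all pairs $(T,T')$. This defines the
integers $N_q$.

Now let $(b_q)$ and $(b_q')$ be given. Let $b\in\A$ be the direct sum that
acts as $b_q$ on the $v$th copy of $Z$ whenever $v\in V_q$, and define
$b'$ similarly. These are contractions that commute with $\F$, and
$b'b=\one$. Take $T=\tilde b$ and $T'=\widetilde{b'}$. Since $r_vbi_v=b_q$
for $v\in V_q$, we have $[T_q]=\phi(b_q)$.

For this pair, every member of $\mathcal C(T,T')$ is compact. So there is
an $n\geq1$ such that $g_{n-1}(K)\le1/(3C_1)$ for all
$K\in\mathcal C(T,T')$. Since $(k_q+d_q)(n-1)+N_q\le nN_q$,
formula (\ref{adEq4}) and Lemma \ref{adLem1} (i), (ii) imply
$$
g_{nN_q}(\one-T_q'T_q)\le\frac13+\frac13<1
$$
for every $q$. The conclusion follows from Lemma \ref{adLem1} (iv).
\end{proof}

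\section{Homomorphisms from $\Q(X)$ to $\Q(Y)$.}\label{S:hm}

We first specify the spaces to which the main result applies. Recall
that $K_1(\B(X))=0$ means the following: for every invertible operator $W$
on a finite power $X^k$, there is an $n\ge k$ such that $W\oplus\one$ can be
joined to $\one$ by a norm-continuous path of invertible operators on $X^n$.

\begin{defn}\label{hmDef1}
A Banach space $X$ is {\em admissible} if $K_1(\B(X))=0$ and $X$ has a
complemented subspace isomorphic to $c_0$ or to $\ell^p$ for some
$1\le p\le\infty$.
\end{defn}

\begin{rem}[Examples]\label{hmRem1}
Every $X\ne0$ that is isomorphic to $\ell^p(X)$ or to $c_0(X)$ is
admissible. The complemented subspace is evident, and $K_1$ vanishes by
a classical argument (see \cite{Mit}). Namely, $X^k\cong X$, and for
invertible $W\in\B(X)$ one has, on the infinite sum,
$$
W\oplus\one\oplus\one\oplus\cdots=
(W\oplus W^{-1}\oplus W\oplus\cdots)(\one\oplus W\oplus W^{-1}\oplus\cdots).
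$$
Each factor is joined to $\one$ by repeating, on successive pairs of
summands, the usual rotation path from $W\oplus W^{-1}$ to $\one$.

By Pe\l czy\'nski's decomposition method, it is enough that $\ell^p(X)$
or $c_0(X)$ be isomorphic to a complemented subspace of $X$. This
covers all the spaces listed in the introduction. For the spaces of
operators, one uses the block diagonal subspace.
\end{rem}

\begin{thm}\label{hmThm1}
Let $X$ be an admissible Banach space, let $Y$ be any Banach space, and
let $\phi:\Q(X)\to\Q(Y)$ be a ring homomorphism, not necessarily unital.
There is an integer $m\ge0$ such that
\begin{equation}\label{hmEq1}
\ind\big(\phi(t)+\one-\phi(\one)\big)=m\cdot\ind t
\end{equation}
for every invertible $t\in\Q(X)$.
\end{thm}

In order to apply Theorem \ref{adThm1} we need an automatic continuity
result of the type due to Johnson \cite{Joh}. We include the short proof,
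since $\phi$ is not assumed to be linear.

\begin{lem}\label{hmLem1}
Every ring homomorphism $\psi$ from $\A=\B(Z)$ into a Banach algebra is
real-linear and bounded.
\end{lem}

\begin{proof}
Enumerate $V$ as $v_1,v_2,\dots$. If $\psi$ were unbounded on the unit
ball, there would be contractions $x_n$ with
$\|\psi(x_n)\|>n\|\psi(r_{v_n})\|\|\psi(i_{v_n})\|$. Their direct sum
$x\in\A$ satisfies $r_{v_n}xi_{v_n}=x_n$, so $\|\psi(x)\|>n$ for all $n$,
which is absurd. An additive map that is bounded on the unit ball is
continuous, and hence real-linear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hmThm1}]
Write $\nu(t)$ for the left side of (\ref{hmEq1}). Then $\nu$ is a
homomorphism from the invertible group of $\Q(X)$ to $\mathbb Z$. We may
assume that $X=Z\oplus X'$. Let $S$ and $L$ be the right and left shifts on
$Z$, and let $w=[S\oplus\one]$, an element of index $-1$.

We claim that $\nu(w)\le0$. Define $\psi:\A\to\Q(Y)$ by
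$\psi(x)=\phi([x\oplus0])$. It is real-linear and bounded by Lemma
\ref{hmLem1}, and
$$
\nu(w)=\ind\big(\psi(S)+\one-e\big),\qquad e=\psi(\one).
$$
The idempotent $e$ lifts to an idempotent $P\in\B(Y)$. Indeed, any lift
$P_0$ has countable spectrum, because $P_0^2-P_0$ is compact. One can
take for $P$ the Riesz projection of $P_0$ associated with a circle
about $1$, of radius less than $1$, that misses the spectrum. Identifying
$e\Q(Y)e$ with $\Q(PY)$, we view $\psi$ as a unital homomorphism into
$\Q(PY)$. There $\psi(S)$ is invertible, with index $\nu(w)$.

Let $N_q$ be the integers that Theorem \ref{adThm1} assigns to $\psi$,
and apply that theorem to
$$
b_q=S^{qN_q},\qquad b_q'=L^{qN_q}.
$$
The resulting operator $T_q$ is a lift of $\psi(S)^{qN_q}$. Therefore
$$
qN_q\cdot\nu(w)=\ind\,[T_q]\le\dim\ker T_q\le nN_q.
$$
Thus $\nu(w)\le n/q$ for every prime $q$, and the claim follows.

Next we claim that $\nu(t)=0$ when $\ind t=0$. In that case $t=[W]$ for
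an invertible operator $W$. Since $K_1(\B(X))=0$, there is a $k$ such that
$W\oplus\one$ is a finite product of exponentials in $\B(X^k)$. Applying
$\phi$ to matrix entries gives a ring homomorphism $\Q(X^k)\to\Q(Y^k)$.
The associated integer-valued homomorphism $\nu_k$ satisfies
$\nu_k([W\oplus\one])=\nu([W])$. An exponential has roots of all orders,
so $\nu_k$ vanishes on its class. This proves the second claim.

Finally, if $\ind t=j$, then $tw^j$ has index $0$, so that
$\nu(t)=-j\nu(w)$. Hence (\ref{hmEq1}) holds with $m=-\nu(w)\ge0$.
\end{proof}

\begin{cor}\label{hmCor1}
If $X$ and $Y$ are admissible, then every ring isomorphism of $\Q(X)$
onto $\Q(Y)$ preserves the Fredholm index. In particular, no automorphism
of $\Q(c_0)$ or of $\Q(\ell^p)$, $1\le p\le\infty$, carries the class of the
right shift to the class of the left shift.
\end{cor}

\begin{proof}
The nonnegative integers attached to the isomorphism and to its inverse
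have product $1$, since $\Q(X)$ has an element of nonzero index.
\end{proof}

\section{Further consequences, and a counterexample}\label{S:fc}

Every $m\ge0$ occurs in Theorem \ref{hmThm1}, with $\phi$ unital. For
$m\ge1$, let $\Q(X)$ act diagonally in $\Q(X^m)$. For $m=0$, take $Y$ to be
the Banach space $\Q(X)$ and use the left regular representation.

The freedom in the choice of $Y$ also takes care of anti-homomorphisms.
The map $[T]\mapsto[T^*]$ from $\Q(Y)$ to $\Q(Y^*)$ reverses products and
changes the sign of the index. Hence, for admissible $X$, every unital
ring anti-homomorphism $\Q(X)\to\Q(Y)$ multiplies the index by an integer
$m\le0$.

For a space such as $\ell^1\oplus\ell^2$, the conclusion of Theorem
\ref{hmThm1} fails: the proof below exhibits a homomorphism onto
$\Q(\ell^2)$ that ignores the index on the first summand. Nevertheless,
the theorem still answers the question about automorphisms.

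\begin{prop}\label{fcProp1}
Let $X$ be a finite direct sum of spaces chosen from $c_0$ and $\ell^p$,
$1\le p<\infty$. Every ring automorphism of $\Q(X)$ preserves the index.
\end{prop}

\begin{proof}
After combining equal summands, $X=Z_1\oplus\cdots\oplus Z_k$ with strictly
increasing exponents. By Pitt's theorem, every operator from $Z_j$ to
$Z_i$ is compact when $i<j$. So $\Q(X)$ is an algebra of triangular matrices,
and its diagonal entries are unital homomorphisms
$\pi_i:\Q(X)\to\Q(Z_i)$. For invertible $t$, put
$$
I(t)=(\ind\pi_1(t),\dots,\ind\pi_k(t)).
$$
Then $I$ is a homomorphism onto $\mathbb Z^k$. Each invertible $t$ is the
product of its diagonal part and a unipotent element, and the latter
is an exponential. In particular, $\ind t$ is the sum of the coordinates
of $I(t)$.

Let $\phi$ be an automorphism. The homomorphism $I\circ\phi$ vanishes on
exponentials. Applying Theorem \ref{hmThm1} to the restriction of
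$\pi_i\circ\phi$ to the corner $\Q(Z_j)$, for all $i$ and $j$, we find
that $I(\phi(t))=MI(t)$ for a matrix $M$ of nonnegative integers. The
matrix obtained from $\phi^{-1}$ is $M^{-1}$, and it too has nonnegative
integer entries. So $M$ is a permutation matrix, and it preserves the sum
of the coordinates.
\end{proof}

We conclude by showing that, although $Y$ is arbitrary in Theorem
\ref{hmThm1}, the sign of the index can be reversed when $X$ is
unrestricted. Gowers and Maurey constructed a complex Banach space
$X_{GM}$ with a basis for which the right and left shifts $S$ and $L$ are
contractions. They showed that there is a unital algebra homomorphism $\Theta$
from $\B(X_{GM})$ onto the convolution algebra $\ell^1(\mathbb Z)$
that annihilates the strictly singular operators and satisfies
$\Theta(S)=\delta_1$ (\cite{GM}, Section 4.2).

\begin{prop}\label{fcProp2}
There is a unital endomorphism of $\Q(X_{GM})$ that carries $[S]$, of
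index $-1$, to $[L]$, of index $1$.
\end{prop}

\begin{proof}
Compact operators are strictly singular, so $\Theta$ factors through
$\Q(X_{GM})$. The elements $[L]$ and $[S]=[L]^{-1}$ have norm at most
$1$. Hence $f\mapsto\sum_{n\in\mathbb Z}f(n)[L]^n$ is a unital
homomorphism from $\ell^1(\mathbb Z)$ to $\Q(X_{GM})$. The composition of the
two maps has the stated property.
\end{proof}

We do not claim that this endomorphism is bijective, and we do not know
whether some Banach space has a Calkin algebra with an index-reversing
\emph{automorphism}. By Corollary \ref{hmCor1}, a space with a
Fredholm operator of nonzero index and such an automorphism cannot be
admissible.

\end{document}
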